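\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\NS}{\mathcal{NS}}
\newcommand{\ANS}{\mathcal{ANS}}
\newcommand{\wL}{\omega_{\mathcal L}}
\newcommand{\wNS}{\omega_{\mathcal{NS}}}
\newcommand{\co}{\operatorname{co}}

\begin{document}

\title{Non-signalling violations via double differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of Amr, Palazuelos and Villanueva that non-signalling violations of bipartite Bell inequalities with $N$ inputs and $K$ outputs are $O(\min\{N,\sqrt{NK}\})$. The argument compares the non-signalling value directly with the values of four deterministic strategies. It needs no Banach space theory and gives the constant $10$. We also give short proofs of their lower bound, their results on games and their description of the non-signalling set by a norm.
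\end{abstract}

\maketitle

\section{Introduction}

Bell \cite{Bell} showed that the statistics of measurements on two distant systems can be incompatible with every classical explanation (see \cite{BCPSW} for a survey). In his scenario, Alice and Bob receive inputs $x,y\in[N]=\{1,\dots,N\}$ and return outputs $a,b\in[K]$ with probability $P(a,b|x,y)$. The distribution $P\in\R^{N^2K^2}$ is \emph{non-signalling} if
\[
P_A(a|x)=\sum_bP(a,b|x,y)\qquad\text{and}\qquad P_B(b|y)=\sum_aP(a,b|x,y)
\]
do not depend on $y$ and on $x$, respectively. It is \emph{classical} if it is a mixture of product distributions $(p\otimes q)(a,b|x,y)=p(a|x)q(b|y)$. These two sets are denoted by $\NS$ and $\mathcal L$.

A tensor $M\in\R^{N^2K^2}$ acts by $\langle M,P\rangle=\sum_{x,y,a,b}M_{xy}(a,b)P(a,b|x,y)$. Its two values, and the largest violation, are
\[
\wL(M)=\max_{P\in\mathcal L}|\langle M,P\rangle|,\qquad
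\wNS(M)=\max_{P\in\NS}|\langle M,P\rangle|,\qquad
LV_{\NS}=\sup_{\wL(M)\ne0}\frac{\wNS(M)}{\wL(M)}.
\]
The quantum analogue of $LV_{\NS}$ is $O(\min\{N,K\})$ \cite{JP,PV}, and it is at most $2N-1$ \cite{Lou}. The quantity $LV_{\NS}$ itself was studied by Amr, Palazuelos and Villanueva \cite{APV}. Our purpose is to give a simple proof of their main estimate, Theorem \ref{thm:main} below. We also reprove the four theorems that precede it in \cite{APV}, and we keep their numbering.

The first results concern tensors with non-negative entries, which include two-prover one-round games. Consider the norms
\begin{align*}
\|R\|_A&=\max_x\sum_a\max_y\sum_b|R(a,b|x,y)|,&
\|M\|_A^*&=\sum_x\max_a\sum_y\max_b|M_{xy}(a,b)|,
\end{align*}
and let $\|\cdot\|_B$ and $\|\cdot\|_B^*$ be obtained by exchanging the roles of $(x,a)$ and $(y,b)$. Following \cite{APV}, put
\[
\|R\|_{\rm NS}=\max\{\|R\|_A,\|R\|_B\},\qquad
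\|M\|_{\rm DNS}=\inf_{M=M_1+M_2}\big(\|M_1\|_A^*+\|M_2\|_B^*\big).
\]

\begin{theorem}\label{thm:value}
If $G$ has non-negative entries, then $\wNS(G)=\|G\|_{\rm DNS}$.
\end{theorem}

For such tensors, either parameter alone controls the violation.

\begin{theorem}\label{thm:games}
If $G$ has non-negative entries, then $\wNS(G)\le\min\{N,K\}\,\wL(G)$.
\end{theorem}

The lower bound of \cite{APV} is the case $N=K$ of the next statement. All logarithms are natural.

\begin{theorem}\label{thm:lower}
For all $N,K\ge2$, some non-zero tensor $G$ with entries in $\{0,1\}$ satisfies
\[
\frac{\wNS(G)}{\wL(G)}\ge\frac{N\log(1+K/N)}{1+2\log K}.
\]
The right-hand side is at least $n/(5\log n)$ if $N=K=n$, and at least $N/5$ if $K\ge N^2$.
\end{theorem}

We turn to entries of arbitrary sign. Let $\ANS$ be the space of all $R\in\R^{N^2K^2}$ such that $\sum_bR(a,b|x,y)$ does not depend on $y$ and $\sum_aR(a,b|x,y)$ does not depend on $x$. Write $\co$ for the convex hull.

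\begin{theorem}\label{thm:ball}
The unit ball of $(\ANS,\|\cdot\|_{\rm NS})$ is $\co(\NS\cup-\NS)$.
\end{theorem}

The main theorem, with explicit constants, reads as follows.

\begin{theorem}\label{thm:main}
For all $N,K\ge1$ and every $M\in\R^{N^2K^2}$,
\[
\wNS(M)\le\Big(3+4\sqrt3\,\min\{N,\sqrt{NK}\}\Big)\,\wL(M).
\]
In particular, $LV_{\NS}\le10\min\{N,\sqrt{NK}\}$. For $N\ge2$, non-negative tensors attain this bound within a factor $O(\log N)$ if $K=N$, and within a constant factor if $K\ge N^2$.
\end{theorem}

The assertion for $K=N$ is the sense in which the bound is shown to be sharp in \cite{APV}.

The only earlier proof of Theorem \ref{thm:main} that we know is the original one. It uses Theorem \ref{thm:ball}, together with the description in \cite{JP} of $\co(\mathcal L\cup-\mathcal L)$ by a projective tensor norm, to express $LV_{\NS}$ as the norm of an identity map. That map is factored through two auxiliary Banach spaces, and the three factors are estimated in turn. The bounds $N$ and $\sqrt{NK}$ are obtained separately. The second one rests on a vector-valued mixed norm inequality and on the Banach--Mazur estimate $d(\ell_1^K,\ell_\infty^K)=O(\sqrt K)$.

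The proof given here needs no description of either convex hull, no tensor norm and no Banach--Mazur estimate. It is based on two observations. First, the row maxima of an $N\times K$ matrix can be found in at most $m=\min\{N,K\}$ columns. If Bob answers with the heaviest column, the loss is therefore at most $\sqrt{Nm}=\min\{N,\sqrt{NK}\}$, which covers both bounds at once. Second, a double difference of entries of $M$ changes sign when one player exchanges two answers. Thus deterministic strategies can produce the random signs in Khintchine's inequality.

Several ingredients come from earlier work. The estimate $\wNS\le\|\cdot\|_A^*$ and the use of Khintchine's inequality over Alice's inputs are in \cite{APV}, and the latter step goes back to Littlewood \cite{Lit}. Double differences are the coefficients of the joint probabilities in the Collins--Gisin form of a Bell inequality \cite{CG}. They are dual to the changes of coordinates in \cite{JP} and \cite[Theorem 5.8]{APV}, and a similar removal of one output appears in \cite{LLNRS}. Theorems \ref{thm:value} and \ref{thm:ball} rest, as in \cite{APV}, on a completion argument of Ito \cite{Ito}. Applying it once to $|R|$, instead of separately to the positive and negative parts of $R$, reduces Theorem \ref{thm:ball} to a few lines. For the lower bound we take the random games of \cite[Remark 4.2]{APV} and condense the Chernoff and union bounds used there into one expectation. For sufficiently many outputs, explicit games with a ratio of order $N$ were constructed in \cite{RSRGH}.

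Section \ref{sec:prelim} fixes notation and recalls Khintchine's inequality. Section \ref{sec:games} contains the heaviest column argument and the proofs of Theorems \ref{thm:value} and \ref{thm:games}. Theorem \ref{thm:lower} is proved in Section \ref{sec:lower}, and Theorems \ref{thm:ball} and \ref{thm:main} in Section \ref{sec:general}. The upper bound in Theorem \ref{thm:main} depends only on Lemma \ref{lem:khin} and Proposition \ref{prop:column}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $m=\min\{N,K\}$. A \emph{deterministic strategy} is a pair $\alpha,\beta\in[K]^N$, where Alice answers $\alpha_x$ to $x$ and Bob answers $\beta_y$ to $y$. The value of $M$ on this strategy is
\[
M[\alpha,\beta]=\sum_{x,y}M_{xy}(\alpha_x,\beta_y).
\]
Every product distribution is a mixture of deterministic strategies, since all the answers can be drawn independently in advance. Hence $\wL(M)=\max_{\alpha,\beta}|M[\alpha,\beta]|$.

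We need the simplest case of Khintchine's inequality, and include its standard proof.

\begin{lemma}\label{lem:khin}
If $c\in\R^N$ and $\varepsilon$ is uniformly distributed in $\{-1,1\}^N$, then
\[
\Big(\sum_xc_x^2\Big)^{1/2}\le\sqrt3\;\E\Big|\sum_x\varepsilon_xc_x\Big|.
\]
\end{lemma}

\begin{proof}
Let $Z=\sum_x\varepsilon_xc_x$ and $s^2=\sum_xc_x^2$. Then $\E Z^2=s^2$ and $\E Z^4=3s^4-2\sum_xc_x^4\le3s^4$. By H\"older's inequality, $s^6=(\E Z^2)^3\le(\E|Z|)^2\,\E Z^4\le3s^4(\E|Z|)^2$.
\end{proof}

For Theorem \ref{thm:value} only, we also recall that $\|\cdot\|_{\rm DNS}$ is the dual norm of $\|\cdot\|_{\rm NS}$. Indeed, $\ell_1$-sums are dual to $\ell_\infty$-sums, so $\|\cdot\|_A^*$ and $\|\cdot\|_B^*$ are dual to $\|\cdot\|_A$ and $\|\cdot\|_B$. The map $R\mapsto(R,R)$ embeds $\|\cdot\|_{\rm NS}$ isometrically in the $\ell_\infty$-sum of these two norms, and the Hahn--Banach theorem gives the claim.

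\section{The non-signalling value of a game}\label{sec:games}

The first lemma is Ito's completion argument \cite[Claim 1]{Ito}, stated in terms of the norm as in \cite[Proposition 3.5]{APV}. Absolute values of tensors and inequalities between them are taken entrywise.

\begin{lemma}\label{lem:ito}
We have $\|R\|_{\rm NS}\le1$ if and only if $|R|\le S$ for some $S\in\NS$.
\end{lemma}

\begin{proof}
If $|R|\le S\in\NS$, then $\|R\|_{\rm NS}\le\|S\|_{\rm NS}=1$. Conversely, if $\|R\|_{\rm NS}\le1$, there are probability vectors $p(\cdot|x)$ and $q(\cdot|y)$ such that all the numbers
\[
r_{xy}(a)=p(a|x)-\sum_b|R(a,b|x,y)|,\qquad s_{xy}(b)=q(b|y)-\sum_a|R(a,b|x,y)|
\]
are non-negative. The vectors $r_{xy}$ and $s_{xy}$ have the same sum, say $\mu_{xy}$. Put
\[
S(a,b|x,y)=|R(a,b|x,y)|+r_{xy}(a)s_{xy}(b)/\mu_{xy},
\]
omitting the last term if $\mu_{xy}=0$. Then $S\ge|R|$, and the marginals of $S$ are $p$ and $q$.
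\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:value}]
By duality, Lemma \ref{lem:ito} and $G\ge0$,
\[
\|G\|_{\rm DNS}=\max_{S\in\NS}\ \max_{|R|\le S}\,\langle G,R\rangle=\max_{S\in\NS}\langle G,S\rangle=\wNS(G).\qedhere
\]
\end{proof}

The next proposition is independent of the above. It bounds the non-signalling value of any tensor by the entries that a single deterministic strategy selects.

\begin{proposition}\label{prop:column}
Let $T\in\R^{N^2K^2}$ and $p\in\{1,2\}$. There are $\alpha,\beta\in[K]^N$ such that
\[
\wNS(T)\le(N^{p-1}m)^{1/p}\sum_y\Big(\sum_x|T_{xy}(\alpha_x,\beta_y)|^p\Big)^{1/p}.
\]
\end{proposition}

\begin{proof}
Let $t_{xy}(a)=\max_b|T_{xy}(a,b)|$, and let $\alpha_x$ be a value of $a$ that maximizes $\sum_yt_{xy}(a)$. For every $P\in\NS$,
\begin{equation}\label{eq:alice}
|\langle T,P\rangle|\le\sum_{x,a}P_A(a|x)\sum_yt_{xy}(a)\le\sum_y\sum_xt_{xy}(\alpha_x).
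\end{equation}
Now fix $y$, and let $\beta_y$ index a column of largest sum in the $N\times K$ matrix $\big(|T_{xy}(\alpha_x,b)|^p\big)_{x,b}$. Mark one largest entry in each row. The marked entries lie in at most $m$ columns, so their total is at most $m$ times the sum of column $\beta_y$. Using Cauchy--Schwarz first when $p=2$, we get
\[
\Big(\sum_xt_{xy}(\alpha_x)\Big)^p\le N^{p-1}\sum_xt_{xy}(\alpha_x)^p\le N^{p-1}m\sum_x|T_{xy}(\alpha_x,\beta_y)|^p.
\]
Take $p$-th roots and substitute in \eqref{eq:alice}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:games}]
For $G\ge0$, the case $p=1$ gives $\wNS(G)\le m\,G[\alpha,\beta]\le m\,\wL(G)$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Choose $\sigma_{xy}\in\mathbb Z_K$ independently and uniformly. Let $G_{xy}(a,b)=1$ if $a+b\equiv\sigma_{xy}\pmod K$, and $G_{xy}(a,b)=0$ otherwise.

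\smallskip
\noindent\textbf{The non-signalling value.} The distribution $P=G/K$ has uniform marginals, so it lies in $\NS$. It gives $\langle G,P\rangle=N^2$, which no distribution can exceed. Thus $\wNS(G)=N^2$ for every $\sigma$.

\smallskip
\noindent\textbf{The classical value.} For fixed $\alpha,\beta$, the number $G[\alpha,\beta]$ is a sum of $N^2$ independent Bernoulli variables of mean $1/K$. For every real $\lambda$, therefore,
\begin{equation}\label{eq:mgf}
\E\,e^{\lambda G[\alpha,\beta]}=\Big(1+\frac{e^\lambda-1}{K}\Big)^{N^2}\le\exp\Big(\frac{(e^\lambda-1)N^2}{K}\Big).
\end{equation}
Take $\lambda=\log(1+K/N)$ and sum over the $K^{2N}$ strategies to obtain $\E\,e^{\lambda\wL(G)}\le K^{2N}e^N$. So some $\sigma$ satisfies $\lambda\,\wL(G)\le N(1+2\log K)$, which is the stated inequality.

\smallskip
If $N=K=n\ge2$, then $1+2\log n\le(2+1/\log2)\log n\le5\log2\,\log n$. If $K\ge N^2\ge4$, then $\lambda\ge\log(1+\sqrt K)\ge\max\{1,\frac12\log K\}$, so $1+2\log K\le5\lambda$. This gives the two particular cases.
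\end{proof}

\section{The non-signalling set and general Bell inequalities}\label{sec:general}

\begin{proof}[Proof of Theorem \ref{thm:ball}]
The unit ball is convex and contains $\pm\NS$, which gives one inclusion. Conversely, let $R\in\ANS$ with $\|R\|_{\rm NS}\le1$. Its mass $c=\sum_{a,b}R(a,b|x,y)$ depends on neither $x$ nor $y$. By Lemma \ref{lem:ito} there is $S\in\NS$ with $|R|\le S$. The tensors $(S\pm R)/2$ are non-negative elements of $\ANS$ with masses $(1\pm c)/2\ge0$. They therefore equal $\frac{1\pm c}2P_\pm$ for some $P_\pm\in\NS$, and
\[
R=\frac{1+c}2\,P_++\frac{1-c}2\,(-P_-).\qedhere
\]
\end{proof}

We now prove the main theorem. The argument does not use Theorem \ref{thm:ball}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Define the double difference of $M$ by
\[
D_{xy}(a,b)=M_{xy}(a,b)-M_{xy}(a,1)-M_{xy}(1,b)+M_{xy}(1,1).
\]
Let $\delta$ be the one-party distribution that always answers $1$. For $P\in\NS$,
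\[
\langle M,P\rangle=\langle D,P\rangle+\langle M,P_A\otimes\delta\rangle+\langle M,\delta\otimes P_B\rangle-\langle M,\delta\otimes\delta\rangle.
\]
The three product distributions are classical, so
\begin{equation}\label{eq:three}
\wNS(M)\le\wNS(D)+3\,\wL(M).
\end{equation}

Let $\alpha,\beta$ be given by Proposition \ref{prop:column} for $T=D$ and $p=2$, and put $d_{xy}=D_{xy}(\alpha_x,\beta_y)$. Given signs $\varepsilon,\eta\in\{-1,1\}^N$, define
\[
(\alpha^+_x,\alpha^-_x)=\begin{cases}(\alpha_x,1)&\text{if }\varepsilon_x=1,\\(1,\alpha_x)&\text{if }\varepsilon_x=-1,\end{cases}
\qquad
(\beta^+_y,\beta^-_y)=\begin{cases}(\beta_y,1)&\text{if }\eta_y=1,\\(1,\beta_y)&\text{if }\eta_y=-1.\end{cases}
\]
Exchanging the two answers of one player reverses the sign of a double difference. Hence
\[
\sum_{x,y}\varepsilon_x\eta_yd_{xy}=M[\alpha^+,\beta^+]-M[\alpha^+,\beta^-]-M[\alpha^-,\beta^+]+M[\alpha^-,\beta^-]\le4\,\wL(M).
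\]
Maximizing over $\eta$ shows that $\sum_y|\sum_x\varepsilon_xd_{xy}|\le4\,\wL(M)$ for every $\varepsilon$. By the choice of $\alpha,\beta$ and Lemma \ref{lem:khin},
\[
\wNS(D)\le\sqrt{Nm}\sum_y\Big(\sum_xd_{xy}^2\Big)^{1/2}
\le\sqrt{3Nm}\;\E\sum_y\Big|\sum_x\varepsilon_xd_{xy}\Big|
\le4\sqrt{3Nm}\;\wL(M).
\]
Together with \eqref{eq:three} this proves the upper bounds, because $\sqrt{Nm}=\min\{N,\sqrt{NK}\}\ge1$ and $3+4\sqrt3<10$. For $K\ge N$ this minimum equals $N$, so the last assertion follows from Theorem \ref{thm:lower}.
\end{proof}

\begin{remark}
When $K$ is much smaller than $N$, Theorem \ref{thm:games} prevents non-negative tensors from approaching $\sqrt{NK}$, but centring the games of Section \ref{sec:lower} is enough. Let $2\le K\le N$, and let $M$ be obtained by subtracting $1/K$ from every entry of $G$. Then $\wNS(M)\ge N^2(1-1/K)\ge N^2/2$. Since $e^\lambda-1-\lambda\le\lambda^2$ for $|\lambda|\le1$, inequality \eqref{eq:mgf} gives $\E\,e^{\lambda M[\alpha,\beta]}\le e^N$ for $\lambda=\pm\sqrt{K/N}$. Summing over both signs and all strategies, we find $\sigma$ with
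\[
\sqrt{K/N}\;\wL(M)\le\log(2K^{2N}e^N)\le2N(1+\log K).
\]
Here $\wL(M)>0$ by Theorem \ref{thm:main}, so $LV_{\NS}\ge\sqrt{NK}/(4+4\log K)$. Combined with Theorem \ref{thm:lower}, this shows that the upper bound is optimal within a factor $O(\log K)$ for all $N,K\ge2$.
\end{remark}

\begin{remark}
Suppose that Alice has $N_1$ inputs and $K_1$ outputs, and Bob has $N_2$ inputs and $K_2$ outputs. The matrix in Proposition \ref{prop:column} is then $N_1\times K_2$, so the proofs of the upper bounds hold with $N_1$ in place of $N$ and $m=\min\{N_1,K_2\}$. Since the players may be exchanged, we recover the unbalanced bounds stated in \cite{APV}. Namely, $\wNS(G)\le\min\{N_1,N_2,K_1,K_2\}\,\wL(G)$ for $G\ge0$, and
\[
LV_{\NS}\le10\min\big\{N_1,\,N_2,\,\sqrt{N_1K_2},\,\sqrt{N_2K_1}\big\}.
\]
\end{remark}

\begin{thebibliography}{99}

\bibitem{APV} A. Amr, C. Palazuelos, I. Villanueva, \emph{Optimal non-signalling violations via tensor norms}, arXiv:1904.02071 (2019).

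\bibitem{Bell} J. S. Bell, \emph{On the Einstein Podolsky Rosen paradox}, Physics 1, 195--200 (1964).

\bibitem{BCPSW} N. Brunner, D. Cavalcanti, S. Pironio, V. Scarani, S. Wehner, \emph{Bell nonlocality}, Rev. Mod. Phys. 86, 419 (2014).

\bibitem{CG} D. Collins, N. Gisin, \emph{A relevant two qubit Bell inequality inequivalent to the CHSH inequality}, J. Phys. A 37, 1775--1787 (2004).

\bibitem{Ito} T. Ito, \emph{Polynomial-space approximation of no-signaling provers}, Lecture Notes in Comput. Sci. 6198, 140--151 (2010); arXiv:0908.2363.

\bibitem{JP} M. Junge, C. Palazuelos, \emph{Large violation of Bell inequalities with low entanglement}, Comm. Math. Phys. 306, 695--746 (2011).

\bibitem{LLNRS} S. Laplante, M. Lauri\`ere, A. Nolin, J. Roland, G. Senno, \emph{Robust Bell inequalities from communication complexity}, arXiv:1606.09514 (2016).

\bibitem{Lit} J. E. Littlewood, \emph{On bounded bilinear forms in an infinite number of variables}, Quart. J. Math. 1, 164--174 (1930).

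\bibitem{Lou} E. R. Loubenets, \emph{Local quasi hidden variable modelling and violations of Bell-type inequalities by a multipartite quantum state}, arXiv:1104.2289 (2011).

\bibitem{PV} C. Palazuelos, T. Vidick, \emph{Survey on nonlocal games and operator space theory}, J. Math. Phys. 57, 015220 (2016).

\bibitem{RSRGH} M. Rosicka, S. Szarek, A. Rutkowski, P. Gnaci\'nski, M. Horodecki, \emph{Constructive nonlocal games with very small classical values}, arXiv:2112.07741 (2021).

\end{thebibliography}

\end{document}
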